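\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\title[Covers and a conjecture of Sun on $x^m-2^n$]{Covers of the integers by primitive prime divisors and a conjecture of Sun on the form $x^m-2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cover of the integers, primitive prime divisor, perfect power, distortion method}
\subjclass[2020]{Primary 11B25; Secondary 11A07, 11N36, 11P32}

\begin{document}

\begin{abstract}
For every positive integer $m$ divisible by none of $12$, $20$, $30$, $308$, $364$, $476$, we find a residue class of odd integers $x$ such that $x^m-2^n$ has at least two distinct prime factors for all $n\ge0$. Five fixed residue classes suffice for all these exponents. Wu and Sun had treated the $m\le N$ divisible by none of $3,5,7,11,13$, with a class depending on $N$. For every $m$ without exception, we show that a positive proportion of the odd $m$th powers are not of the form $2^n+p^a$ with $p$ prime. We also show that Sun's conjecture on residue classes of $m$th powers is false if a conjecture of Kova\v c and Luca on the prime factors of $2^n-1$ is true, even in a much weaker form.
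\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$ and $\Z^+=\{1,2,3,\ldots\}$, and write $a(n)$ for the residue class $a+n\Z$. A finite system $\{a_s(n_s)\}_{s=1}^k$ whose union is $\Z$ is a \emph{cover}. An odd prime $p$ is a \emph{primitive prime divisor} of $2^n-1$ if $2$ has order $n$ modulo $p$. Let $w(n)$ be the number of these primes. Bang \cite{B} proved that $w(n)\ge1$ for $n\ne1,6$. We call a finite system \emph{admissible} if each $n$ occurs at most $w(n)$ times among its moduli. Equivalently, there are distinct primes $p_1,\ldots,p_k$ with $p_s$ a primitive prime divisor of $2^{n_s}-1$.

Erd\H os \cite{E} used an admissible cover to find a progression of odd numbers not of the form $2^n+p$. Chen \cite{C} conjectured that for each $m\in\Z^+$ there are infinitely many odd $x>0$ such that all the numbers $x^m-2^n$ $(n\in\Z^+)$ have at least two distinct prime factors. He proved this for odd $m$ and for $m\equiv\pm2\pmod{12}$. Filaseta, Finch and Kozek \cite{FFK} settled $m=4$ and $m=6$, and their covers also serve for suitable multiples of these exponents. Wu and Sun \cite{WS} found an admissible cover whose moduli divide $3^3\cdot5^2\cdot7\cdot11\cdot13$. From it they obtained, for each $N$, a residue class of such $x$ for the exponents $m\le N$ coprime to $3\cdot5\cdot7\cdot11\cdot13$.

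Let $b$ be odd and $d\in\Z^+$ even. We say that $b(d)$ \emph{works for} $m$ if, for all $y\in b^m(d)$ and $n\in\N$, the integer $y-2^n$ is nonzero and has at least two distinct prime factors. This applies in particular to $y=x^m$ with $x\in b(d)$. We call $m$ \emph{good} if some class works for it. Sun \cite[Conjecture 1.1, second part]{WS} strengthened Chen's conjecture by predicting that every $m\in\Z^+$ is good.

Our first theorem supplies two covers with odd moduli. One avoids the primes $11$ and $13$, and the other avoids $7$.

\begin{theorem}\label{t1}
For $Q=3\cdot5\cdot7=105$, and also for $Q=3\cdot5\cdot11\cdot13\cdot17=36465$, there is an admissible cover whose moduli all divide a power of $Q$.
\end{theorem}

Together with three covers having even moduli, these give the following result.

\begin{theorem}\label{t2}
{\rm(i)} For each $Q\in\{2,105,36465\}$, a single residue class works for all $m\in\Z^+$ coprime to $Q$. For each $Q\in\{6,10\}$, a single residue class works for all $m=2h$ with $h\in\Z^+$ coprime to $Q$.

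{\rm(ii)} The conjectures of Chen and Sun hold for every $m\in\Z^+$ divisible by none of
\[12,\quad20,\quad30,\quad308,\quad364,\quad476.\]
\end{theorem}

\begin{remark}
(a) There is no upper bound $N$ on the exponents in part (i). The exponents in part (ii) have density $0.8626\ldots$, while those of \cite{C} and \cite{WS} together have density $0.7625\ldots$. Among the additional exponents are $18$, $28$, $42$, $44$, $52$, $54$ and $56$.

(b) The cases $Q=2,6$ are Chen's exponents. They are included to obtain the uniform statement. In a conference abstract, Kang \cite{K} announced an improvement of the Wu--Sun result in the setting of Riesel numbers. We have seen neither its full statement nor a proof. It may well contain the case $Q=105$ of Theorem \ref{t1}, and we claim no priority for that case.
\end{remark}

For the form $2^n+p^a$ we can drop every condition on $m$, if a small part of the residue class is discarded.

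\begin{theorem}\label{t3}
Let $N\in\Z^+$ and $\varepsilon>0$. There is an even $M\in\Z^+$ such that, for large $X$, all but at most $\varepsilon X/M$ of the positive integers $x\le X$ in $1(M)$ have the following property: $x^m-2^n$ is nonzero and has at least two distinct prime factors whenever $1\le m\le N$, $n\in\N$ and $2^n\le x^N$.

In particular, the odd $x>0$ for which none of $x,x^2,\ldots,x^N$ has the form $2^n+p^a$, with $a,n\in\N$ and $p$ prime, have positive lower density.
\end{theorem}

Our last theorem relates Sun's conjecture in full to the size of $w(n)$. Put
\[\cL(n)=\exp\sqrt{\log n\log\log n}\qquad(n\ge3).\]

\begin{theorem}\label{t4}
{\rm(i)} If $w(n)\le\cL(n)^{1/2}$ for all large $n$, then some $m\in\Z^+$ is not good.

{\rm(ii)} Suppose in addition that $w(n)\le2\log n$ whenever $n$ divides a power of $105$. Then for each $Q\in\{15,21,35\}$ some $m$ coprime to $Q$ is not good. Thus no proper divisor of $105$ can replace $105$ in Theorem \ref{t2}.

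{\rm(iii)} If $w(n)\ge\cL(n)^3$ for all large $n$, then every $m\in\Z^+$ is good.
\end{theorem}

\begin{remark}
(a) Let $\Phi_n$ be the $n$th cyclotomic polynomial, and let $\omega$ count distinct prime factors. Then $w(n)\le\omega(\Phi_n(2))$. Kova\v c and Luca \cite[Conjecture 2]{KL} conjecture that $\omega(\Phi_n(2))\le10\log n$ for all large $n$, and they report that $\omega(\Phi_n(2))\le1.51\log n$ for $n\le1206$. By part (i), \emph{their conjecture implies that Sun's conjecture is false}.

(b) We do not decide Sun's conjecture unconditionally, and part (i) does not refute Chen's weaker conjecture. By part (iii), a disproof of Sun's conjecture would show that $w(n)<\cL(n)^3$ infinitely often. As far as we know, this is open.
\end{remark}

Sections 2--5 contain the proofs of Theorems \ref{t1}--\ref{t4}, in that order.

\section{Proof of Theorem \ref{t1} by explicit constructions}

The next lemma contains the lower bounds for $w$ needed here and in Section 3. A modulus used only once requires nothing beyond Bang's theorem, since we never use $1$ or $6$.

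\begin{lemma}\label{data}
{\rm(i)} We have
\begin{align*}
w(n)\ge2&\quad\text{for }n=11,25,35,39,45,63,75,189,275,297,525,945;\\
w(n)\ge3&\quad\text{for }n=55,99,105,135,143,175,315,325,429,495,715;\\
w(n)\ge4&\quad\text{for }n=117,225,585,675,825;\\
w(n)\ge5&\quad\text{for }n=351,975.
\end{align*}

{\rm(ii)} We have $w(2^i)\ge2$ for $6\le i\le11$, and $w(1024)\ge3$.

{\rm(iii)} For each entry $n\colon p_1,\ldots,p_r$ below, $w(n)\ge r+1$.

\medskip
{\small\upshape
\noindent\begin{tabular}{@{}lll}
48: 97 & 51: 103, 2143 & 72: 433\\
81: 2593, 71119 & 121: 727 & 125: 269089806001\\
144: 577 & 160: 414721 & 200: 401, 340801, 2787601\\
221: 1327 & 245: 1471 & 255: 106591, 949111\\
288: 1153, 6337, 38941695937 & 320: 3602561 & 363: 8713, 7593961, 75824014993\\
375: 751 & 400: 1601, 25601, 82471201 & 405: 537841, 11096527935003481\\
605: 3631 & 663: 47737 & 735: 41161, 4163041
\end{tabular}

\smallskip
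\noindent\begin{tabular}{@{}l}
243: 487, 16753783618801, 192971705688577\\
640: 286721, 446960641, 96645260801, 3442404051886487041\\
729: 80191, 97687, 379081, 664728004346558283448724389870269691211809\\
800: 3399426377632056001, 4850484222084371979240001\\
1000: 4001, 1074001, 2020001, 22624001, 1481124532001\\
1287: 216217, 71477407, 141968533929529744009\\
1755: 3511, 1969111, 4242734772486358591, 85488365519409100951\\
2000: 76001, 42144001, 293543676001\\
2145: 96001053721, 347878768688881\\
2187: 39367\\
2475: 4951, 143551, 1086033846151
\end{tabular}}
\end{lemma}

\begin{proof}
Part (i) is read from the list in \cite[Section 2]{WS}. Part (ii) holds because the Fermat numbers $2^{2^i}+1$ with $i=5,\ldots,10$ have $2,2,2,2,3,4$ prime factors respectively \cite{BLSTW}.

In part (iii), the listed numbers are primitive prime divisors of $2^n-1$; see \cite{BLSTW} and \cite{WS} for most of them. (The arXiv version of \cite{WS} misprints $1969111$ as $196911$.) In each case a cofactor greater than $1$ remains when all powers of the listed primes, and of the primes dividing $n$, are removed from $\Phi_n(2)$. A prime factor of this cofactor is a further primitive prime divisor.
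\end{proof}

We abbreviate the list $a_1(n),\ldots,a_r(n)$ to $\{a_1,\ldots,a_r\}(n)$. A product of lists with coprime moduli denotes the list of all their intersections. For example, $4(9)\cdot\{1,2\}(5)$ consists of the two classes $31(45)$ and $22(45)$.

\begin{lemma}\label{base}
There is an admissible system with moduli of the form $3^i5^j$ which covers every integer outside
\[C=2(3)\cdot2(5)\qquad\text{and}\qquad C'=2(3)\cdot3(5).\]
\end{lemma}

\begin{proof}
The classes
\begin{gather*}
0(3),\quad7(9),\quad19(27),\quad\{10,37,64\}(81),\quad\{55,136,163,217\}(243),\\
\{82,244,325,487,568\}(729),\quad\{730,1459\}(2187)
\end{gather*}
leave uncovered only $2(3)$, $4(9)$, $28(81)$ and $1(2187)$. The classes
\[0(5),\quad\{19,24\}(25),\quad\{79,104\}(125)\]
leave uncovered only $\{1,2,3\}(5)$, $\{9,14\}(25)$ and $\{4,29,54\}(125)$. Take both lists.

We finish $4(9)$ with
\[4(9)\cdot\{1,2\}(5),\quad\{4,13,22\}(27)\cdot3(5),\quad4(9)\cdot\{4,9,14\}(25).\]
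We finish $28(81)$ and $1(2187)$ with
\begin{gather*}
1(27)\cdot\{4,9,14\}(25),\quad28(81)\cdot\{1,2,3\}(5),\\
1(243)\cdot1(5),\quad1(729)\cdot2(5),\quad1(2187)\cdot3(5).
\end{gather*}
After we add
\[2(3)\cdot1(5),\quad2(3)\cdot\{9,14\}(25),\quad2(3)\cdot\{29,54\}(125),\]
only $C$, $C'$ and $2(3)\cdot4(125)$ remain. The last of these is covered by
\begin{gather*}
2(9)\cdot4(25),\quad5(9)\cdot4(125),\quad8(27)\cdot4(25),\quad17(27)\cdot4(125),\\
26(81)\cdot4(25),\quad53(81)\cdot4(125),\quad80(3^i)\cdot(4+125i)(625)\quad(0\le i\le4).
\end{gather*}

The repeated moduli are $25,45,75,125,375,2187$ (twice each), $81,135,405$ (three times each), $225,243,675$ (four times each) and $729$ (five times). Lemma \ref{data} permits this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{base}, it suffices to cover $C\cup C'$ by an admissible system in which every modulus divides a power of $Q$ and has a prime factor greater than $5$.

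\medskip
\emph{Case 2.1: $Q=105$.} In the following table, row $r$ covers $(C\cup C')\cap r(7)$.
\[
\begin{array}{c|l}
0&0(7)\\
1&2(3)\cdot1(7)\\
2&\{2,3\}(5)\cdot2(7)\\
3&2(3)\cdot\{2,3\}(5)\cdot3(7)\\
4&\{2,5\}(9)\cdot4(7),\quad\{8,17\}(27)\cdot4(7),\quad26(27)\cdot\{2,3\}(5)\cdot4(7)\\
5&2(3)\cdot2(5)\cdot5(7),\quad\{2,5,8\}(9)\cdot3(5)\cdot5(7)\\
6&\{2,7,12\}(25)\cdot6(7),\quad2(3)\cdot\{17,22\}(25)\cdot6(7),\quad6(49),\quad2(3)\cdot13(49),\\
&3(5)\cdot\{20,27\}(49),\quad2(3)\cdot3(5)\cdot\{34,41,48\}(49)
\end{array}
\]
The moduli $35,63,189,245,525,945$ occur twice, the moduli $105,175,315,735$ occur three times, and the others occur once. So the system is admissible.

\medskip
\emph{Case 2.2: $Q=36465$.} Call a list $(e_1,\ldots,e_r)$ of numbers $3^i5^j$ a \emph{block} if a class modulo $15$ can be covered by classes with moduli $e_1,\ldots,e_r$. By translation, the choice of class does not matter. The following lists are blocks:
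\begin{itemize}
\item[(a)] a single divisor of $15$;
\item[(b)] three terms from $\{9,45\}$, five from $\{25,75\}$, or nine from $\{27,135\}$, with repetition allowed;
\item[(c)] $G=(9,45;\ 27,135;\ 25,75,225,675;\ 81,405,2025)$;
\item[(d)] $G'=(45,45;\ 75,75,75,225;\ 135,675;\ 81,405,2025)$.
\end{itemize}
Types (a) and (b) are clear. The first three groups of $G$ reduce the uncovered part to one class modulo $45$, $135$ and $675$ in turn. Those of $G'$ reduce it to one class modulo $45$, $225$ and $675$ in turn. In both cases the last group covers the three remaining classes modulo $2025$.

If $\gcd(d,15)=1$, a block lets us cover any one set $C\cap a(d)$ or $C'\cap a(d)$ with the moduli $de_1,\ldots,de_r$. By Lemma \ref{data}, all the blocks in the following table can be used together in an admissible system. The second column is a lower bound for $w(d)+w(3d)+w(5d)+w(15d)$, and $e^{[r]}$ means $r$ copies of $e$.
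\[
\begin{array}{r|c|l|c}
d&\text{type (a)}&\text{other blocks}&\text{total}\\\hline
11&2+1+3+1&(9^{[3]}),\ (45^{[3]}),\ (25^{[2]},75^{[3]})&10\\
13&1+2+1+1&(9^{[3]}),\ (9,45^{[2]}),\ (27^{[5]},135^{[4]}),\ (25^{[3]},75^{[2]}),\ G'&10\\
143&3+3+3+3&(9^{[3]}),\ G&14\\
17&1+3+1+3&G&9\\
221&2+2+1+1&G&7\\
187&1+1+1+1&&4\\
2431&1+1+1+1&&4
\end{array}
\]

Each of the four blocks $(1),(1),(3),(9^{[3]})$ for $d=11$ covers the whole of $2(3)$. We use them to remove the residues $0,1,2,3$ modulo $11$ from both $C$ and $C'$.

The other six blocks for $d=11$ remove the residues $4,\ldots,9$ from $C$. The set $C\cap10(11)$ consists of three classes modulo $495$. Cover the first with the moduli $297^{[2]},1485$, and the second with $825,2475^{[4]}$. The third splits into eleven classes modulo $5445$, which we cover with the following eleven divisors of $5445$:
\[121^{[2]},\quad363^{[4]},\quad605^{[2]},\quad1089,\quad1815,\quad5445.\]
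Of these extra moduli only $825$ was used before, and it now occurs four times. So the system is still admissible, and $C$ is covered.

In $C'$, seven residues modulo $11$ remain. The blocks for $d=13$ remove ten residues modulo $13$. The $14=2\cdot7$ blocks for $d=143$ remove two more. Within the last residue modulo $13$, the blocks for $d=17$ and $d=221$ remove $9+7=16$ residues modulo $17$. What is left is the intersection of $C'$ with seven classes modulo $2431=11\cdot13\cdot17$. Seven of the eight blocks for $d=187$ and $d=2431$ cover it.
\end{proof}

\section{Proof of Theorem \ref{t2}}

The auxiliary primes $q_s$ in the next proof follow an idea of Chen \cite{C}, also used in \cite{WS}. The congruence modulo $2^r-1$ is what makes the class independent of the size of the exponent.

\begin{lemma}\label{transfer}
Let $\{a_s(n_s)\}_{s=1}^k$, with $a_s\in\N$, be an admissible cover with associated primes $p_1,\ldots,p_k$. Let $e\in\{1,2\}$, and suppose that each $2^{a_s}$ is an $e$th power modulo $p_s$. Then a single residue class works for all $m=eh$ with $h\in\Z^+$ coprime to $n_1\cdots n_k$.
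\end{lemma}

\begin{proof}
Choose $j$ with $3^j>\max_s n_s$, and let $q_s$ be a primitive prime divisor of $2^{p_s^j}-1$. Comparing the orders of $2$ shows that $p_1,\ldots,p_k,q_1,\ldots,q_k$ are distinct. Since $2$ has odd order modulo $q_s$, it is a square modulo $q_s$.

The order of $2$ modulo $p_s^E$ is $n_s$ times a power of $p_s$, and it tends to infinity with $E$. Fix $E$ so that this order is divisible by $p_s^j$ for every $s$. Then choose a prime $r$ with $r>p_s^j$ and $2^{r-1}>p_s^E$ for every $s$. The number $2^r-1$ is coprime to all the $p_s$ and $q_s$. Put
\[d=2(2^r-1)\prod_{s=1}^kp_s^Eq_s.\]
By Hensel's lemma and the Chinese Remainder Theorem, there is an odd $b$ with
\[b\equiv0\pmod{2^r-1},\qquad b^e\equiv2^{a_s}\pmod{p_s^Eq_s}\quad(1\le s\le k).\]

Let $m=eh$ be as in the statement, let $y\in b^m(d)$, and let $n\in\N$. Since $h$ is invertible modulo $n_1\cdots n_k$, the classes $ha_s(n_s)$ also form a cover. Choose $s$ with $n\equiv ha_s\pmod{n_s}$. Then $c=y-2^n$ satisfies
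\begin{equation}\label{cong}
c\equiv2^{ha_s}-2^n\pmod{p_s^Eq_s},
\end{equation}
and hence $p_s\mid c$. It remains to exclude $c=0$ and $c=\pm p_s^i$ with $i\ge1$.

If $c=\pm p_s^i$ with $i\ge E$, then \eqref{cong} gives $n\equiv ha_s\pmod{p_s^j}$. Applying \eqref{cong} again, we get $q_s\mid c$, a contradiction.

Suppose that $c=0$, or that $c=\pm p_s^i$ with $1\le i<E$. Let $t$ be the least nonnegative residue of $n$ modulo $r$. Since $2^r-1$ divides $y$, it divides $c+2^t$. This is impossible because
\[0<|c+2^t|\le p_s^{E-1}+2^{r-1}<2^r-1.\qedhere\]
\end{proof}

\begin{lemma}\label{even}
For each $Q\in\{2,6,10\}$ there is an admissible cover whose moduli divide a power of $Q$. For $Q=6,10$, the cover and its primes can be chosen so that each $2^{a_s}$ is a square modulo $p_s$.
\end{lemma}

\begin{proof}
Following Sierpi\'nski's use of the Fermat numbers \cite{Si}, we start with
\[0(2),\quad1(8),\quad5(16),\quad13(32),\quad\{29,61\}(64).\]
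These classes leave only $3(4)$. For $Q=2$ we add that class.

For $Q=6$ we add instead
\begin{gather*}
0(3),\quad3(8)\cdot1(3),\quad\{7,15\}(16)\cdot1(3),\quad2(9),\quad\{3,7\}(8)\cdot5(9),\\
\{3,11\}(16)\cdot8(9),\quad\{7,15,23,31\}(32)\cdot8(9).
\end{gather*}
Here $48,72,144$ occur twice each and $288$ occurs four times.

For $Q=10$ we first cover $31(32)$ by
\begin{gather*}
\{31,95\}(128),\quad\{63,191\}(256),\quad\{127,383\}(512),\\
\{255,511,767\}(1024),\quad\{1023,2047\}(2048).
\end{gather*}
This leaves $U=3(8)\cup7(16)\cup15(32)$. Add $0(5)$ and $\{19,24\}(25)$. Each row below covers the intersection of $U$ with the class on its left.
\[
\begin{array}{r|l}
1(5)&3(4)\cdot1(5)\\
2(5)&3(8)\cdot2(5),\quad7(16)\cdot2(5),\quad15(32)\cdot2(5)\\
3(5)&3(8)\cdot\{3,8,13,18\}(25),\quad3(8)\cdot\{23,48,73,98,123\}(125),\\
&7(32)\cdot3(5),\quad\{23,55\}(64)\cdot3(5),\quad\{15,47,79,111\}(128)\cdot3(5)\\
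14(25)&\{14,39\}(125),\quad3(4)\cdot\{64,89,114\}(125)\\
9(25)&\{3,7,11\}(16)\cdot9(25),\quad15(32)\cdot9(25)\\
4(25)&3(8)\cdot4(125),\quad3(16)\cdot\{29,54,79,104\}(125),\quad7(16)\cdot4(25),\\
&\{11,15\}(32)\cdot4(25),\quad27(64)\cdot4(25),\quad59(128)\cdot4(5),\quad123(128)\cdot4(25)
\end{array}
\]
To the class with modulus $20$ we attach the prime $41$. To the three classes with modulus $500$ we attach the primitive prime divisors $7001$, $28001$ and $96001$ of $2^{500}-1$. The other repeated moduli divisible by $5$ are $25,125,160,320$ (twice each), $800$ (three times), $200,400,2000$ (four times each), $640$ (five times) and $1000$ (six times). By Lemma \ref{data}, all three covers are admissible.

We now check the condition on squares for $Q=6,10$. It is trivial for $0(2)$. If $n_s$ is odd, then $2$ is a square modulo $p_s$. In every other case, either $8\mid n_s$ or $p_s\in\{41,7001,28001,96001\}$. Then $p_s\equiv1\pmod8$, and again $2$ is a square modulo $p_s$.
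\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Lemma \ref{transfer} to the covers of Theorem \ref{t1} and Lemma \ref{even}, taking $e=1$ for $Q=2,105,36465$ and $e=2$ for $Q=6,10$. This gives part (i).

Let $m$ be as in part (ii). If $m$ is odd, use $Q=2$. If $m\equiv2\pmod4$, then $m/2$ is coprime to $6$ or to $10$, because $30\nmid m$. Finally let $4\mid m$. Then $m$ is coprime to $15$. If $7\nmid m$, use $Q=105$. If $7\mid m$, then none of $11,13,17$ divides $m$, and we use $Q=36465$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

For a prime $q$, let $P_q$ be the greatest prime factor of $2^q-1$. The $P_q$ are distinct. Stewart \cite{St} proved that, for large $n$, the greatest prime factor of $2^n-1$ exceeds $n\exp(\log n/(104\log\log n))$. Hence $\sum_q1/P_q$ converges.

Let $K\ge2$ be a constant to be chosen later, and put
\[M=2\prod_{q\le K}P_q,\qquad z=X^{1/4},\qquad T=\frac{N\log X}{\log2},\]
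where $X$ is large in terms of $K$ and $N$. All implied constants in this section depend only on $N$.

Suppose that $x\in1(M)$, $1\le x\le X$, lacks the required property. Then $x^m-2^n$ equals $0$ or $\pm p^a$ for some $m\le N$, some $a,n\le T$ and some prime $p$. The values $0$, $\pm1$ and $\pm p^a$ with $p\le z$ account for $O(z\log^2X)$ integers $x$.

For every other exceptional $x$, the number $x^m-2^n$ has no prime factor up to $z$. If a prime $q\le K$ divided $n$, then $P_q\le z$ would divide $x^m-2^n$, since $x\equiv1\pmod{P_q}$. So $n$ has no prime factor up to $K$. The number of possible pairs $(m,n)$ is therefore
\begin{equation}\label{pairs}
\ll\log X\prod_{q\le K}\Big(1-\frac1q\Big).
\end{equation}

Fix such a pair. For an odd prime $p$, let $\rho(p)$ be the number of roots of $t^m-2^n$ modulo $p$. Then $\rho(p)\le\min\{N,p-1\}$. Multiplying $t$ by a power of $2$ shows that $\rho(p)$ is also the number of roots of $t^m-2^{n_0}$, where $n_0\equiv n\pmod m$ and $0\le n_0<m$. There are only finitely many such polynomials with $m\le N$. Mertens' theorem for number fields, applied to an irreducible factor of each, gives
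\[\sum_{2<p\le z}\frac{\rho(p)}p\ge\log\log z-O(1).\]
The primes dividing $M$ contribute at most $N\sum_q1/P_q=O(1)$ to this sum, whatever the value of $K$.

By the upper bound sieve \cite[Theorem 2.2]{HR}, the number of positive $x\le X$ in $1(M)$ for which $x^m-2^n$ has no prime factor up to $z$ is
\[\ll\frac XM\prod_{\substack{p\le z\\p\nmid M}}\Big(1-\frac{\rho(p)}p\Big)\ll\frac X{M\log X}.\]
In view of \eqref{pairs}, the total number of exceptional $x$ is
\[\ll\frac XM\prod_{q\le K}\Big(1-\frac1q\Big)+X^{1/4}\log^2X.\]
The product tends to $0$ as $K\to\infty$, and the first assertion follows. The second follows on taking $\varepsilon=1/2$, since $x^m=2^n+p^a$ with $m\le N$ forces $2^n\le x^N$.\qed

\section{Proof of Theorem \ref{t4}}

We use the distortion method of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST}, which developed from Hough's solution of the minimum modulus problem \cite{H}. Multiplicities on the scale of $\cL$ appear earlier in the work of Filaseta, Ford, Konyagin, Pomerance and Yu \cite{FFKPY}.

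\begin{lemma}\label{dist}
Assume that $w(n)\le\cL(n)^{1/2}$ for all large $n$. Let $Q\in\Z^+$ and $\kappa>0$. Suppose that every admissible system whose moduli divide a power of $Q$ leaves a set of density at least $\kappa$ uncovered. Then some $m\in\Z^+$ coprime to $Q$ is not good.
\end{lemma}

\begin{proof}
\emph{Step 1: a convergent series.} For a large prime $\ell$, put $\eta=\log\log\ell/(3\log\ell)$. We claim that
\begin{equation}\label{wb}
w(n)\le\ell^{2/5}n^\eta\qquad\text{for all }n\in\Z^+.
\end{equation}
This is clear for bounded $n$. For the other $n$ we have $w(n)\le\exp(\frac12\sqrt{t\log t})$, where $t=\log n$. If $t>(\log\ell)^{2.1}$, then $\sqrt{t\log t}\le\eta t$. If $t\le(\log\ell)^{2.1}$, the inequality of the arithmetic and geometric means gives
\[\frac12\sqrt{t\log t}\le\eta t+\frac{\log t}{16\eta}\le\eta t+\frac{6.3}{16}\log\ell.\]
This proves \eqref{wb}.

Define
\[V_\ell=\sum_{i,j\ge1}\sum_{u,v}\frac{w(\ell^iu)\,w(\ell^jv)}{\ell^{i+j}}\cdot\frac{2^{\omega([u,v])}}{[u,v]},\]
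where $u,v$ run over the positive integers whose prime factors are all less than $\ell$, and $[u,v]$ is their least common multiple. By \eqref{wb},
\[V_\ell\le\ell^{4/5}\Big(\sum_{i\ge1}\ell^{-i(1-\eta)}\Big)^2\prod_{\substack{q<\ell\\q\text{ prime}}}\Big(1+2\sum_{h\ge1}\frac{2h+1}{q^{h(1-2\eta)}}\Big).\]
We have $\eta\le1/4$ and $q^{2\eta}\le(\log\ell)^{2/3}$. So the product is at most $\exp(O((\log\ell)^{2/3}\log\log\ell))$, and $V_\ell\le\ell^{-6/5+o(1)}$. Choose $K\ge Q$ such that
\begin{equation}\label{tail1}
\sum_{\substack{\ell>K\\\ell\text{ prime}}}V_\ell<\frac\kappa4.
\end{equation}

\emph{Step 2: the exponent.} Let $\mathcal S$ be the set of positive integers with no prime factor greater than $K$. Since $w(n)\ll\sqrt n$, there is a $B\in\Z^+$ with
\begin{equation}\label{tail2}
\sum_{n\in\mathcal S,\ n>B}\frac{2^{\omega(n)}w(n)}n<\frac\kappa2.
\end{equation}
Let $R$ be the product of the primes up to $K$ that do not divide $Q$, and put $m=R^B$. Suppose that $b(d)$ works for $m$.

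For each $n\ge1$, the odd number $b^m-2^n$ has a prime factor in common with $d$. Otherwise Dirichlet's theorem would give a $y\in b^m(d)$ with $y-2^n$ prime. Let $p_1,\ldots,p_k$ be the odd primes dividing $d$ modulo which $b^m$ is a power of $2$, say $b^m\equiv2^{a_s}\pmod{p_s}$. Let $n_s$ be the order of $2$ modulo $p_s$. Then $\{a_s(n_s)\}_{s=1}^k$ is an admissible cover.

Suppose that $n_s\le B$ and that a prime $q$ divides both $n_s$ and $R$. Since $p_s<2^B$, we have $q^B\nmid p_s-1$. So the order of $b^m$ modulo $p_s$ is coprime to $q$. This order is $n_s/\gcd(n_s,a_s)$, whence $q\mid a_s$. Thus
\begin{equation}\label{zero}
a_s(n_s)\subseteq0(q)\qquad\text{whenever }n_s\le B\text{ and the prime }q\text{ divides }\gcd(n_s,R).
\end{equation}

\emph{Step 3: an uncovered integer.} Let $L=[R,n_1,\ldots,n_k]$. We choose a random $x\in\Z/L\Z$ by choosing its components at the primes $\ell\mid L$ in increasing order.
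\begin{itemize}
\item If $\ell\mid Q$, choose the component uniformly.
\item If $\ell\mid R$, choose it uniformly among the units.
\item If $\ell>K$, call a value of the component forbidden if, together with the earlier components, it puts $x$ in a class $a_s(n_s)$ whose modulus has greatest prime factor $\ell$. Let $\beta_\ell$ be the proportion of forbidden values. If $\beta_\ell\le1/2$, choose uniformly among the other values. If $\beta_\ell>1/2$, choose uniformly among all values.
\end{itemize}
At each stage, the conditional probability of any value is at most twice the uniform probability. Hence
\begin{equation}\label{prob}
\Pr(x\in a(u))\le\frac{2^{\omega(u)}}u\qquad(a\in\Z,\ u\mid L).
\end{equation}

The classes whose moduli divide a power of $Q$ cover $x$ with probability at most $1-\kappa$. The other classes with $n_s\in\mathcal S$ and $n_s\le B$ never contain $x$, by \eqref{zero}. Those with $n_s\in\mathcal S$ and $n_s>B$ cover $x$ with probability less than $\kappa/2$, by \eqref{tail2} and \eqref{prob}.

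Finally let $\ell>K$ be a prime dividing $L$. Given the earlier components, the classes whose moduli have greatest prime factor $\ell$ cover $x$ with probability $0$ if $\beta_\ell\le1/2$, and with probability $\beta_\ell$ otherwise. In both cases the probability is at most $2\beta_\ell^2$. Write these moduli as $n_s=\ell^{i_s}u_s$ with $\ell\nmid u_s$. Then
\[\beta_\ell\le\sum_s\ell^{-i_s}\,\mathbf 1_{x\in a_s(u_s)}.\]
Squaring, and using \eqref{prob} and admissibility, we obtain $\mathbb E\beta_\ell^2\le V_\ell$. By \eqref{tail1}, the classes with $n_s\notin\mathcal S$ cover $x$ with probability less than $\kappa/2$.

Altogether $x$ is covered with probability less than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(i) Since $w(1)=0$, Lemma \ref{dist} applies with $Q=1$ and $\kappa=1$.

\medskip
(ii) For distinct primes $p,q\in\{3,5,7\}$, put
\[\sigma_p=\sum_{i\ge1}\frac{w(p^i)}{p^i},\qquad\sigma_{pq}=\sum_{i,j\ge1}\frac{w(p^iq^j)}{p^iq^j}.\]
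The complete factorizations in \cite{BLSTW} give
\begin{align*}
w(n)&=1\quad(n=3,5,7,9,15,21,27,49),&w(n)&=2\quad(n=25,45,63,75,125,375),\\
w(n)&=3\quad(n=81,135,405),&w(n)&=4\quad(n=225,243,675).
\end{align*}
For all other terms we use $w(n)\le2\log n$, together with the identities
\[\sum_{i\ge1}\frac{\log p^i}{p^i}=\frac{p\log p}{(p-1)^2},\qquad
\sum_{i,j\ge1}\frac{\log(p^iq^j)}{p^iq^j}=\frac1{(p-1)(q-1)}\Big(\frac{p\log p}{p-1}+\frac{q\log q}{q-1}\Big).\]
This yields
\begin{gather*}
\sigma_3<0.565,\qquad\sigma_5<0.324,\qquad\sigma_7<0.206,\\
\sigma_{15}<0.265,\qquad\sigma_{21}<0.311,\qquad\sigma_{35}<0.357.
\end{gather*}
By the Chinese Remainder Theorem, an admissible system whose moduli divide a power of $pq$ leaves uncovered a set of density at least
\[(1-\sigma_p)(1-\sigma_q)-\sigma_{pq}>0.02.\]
Now apply Lemma \ref{dist} with $Q=pq$ and $\kappa=0.02$.

\medskip
(iii) Given $m$, take a large integer $Y>m$. Let $Q$ be the product of the primes in $(Y,2Y]$, and let $k$ be their number. Then $k\ge Y/(2\log Y)$ and $\log Q<Y^2$.

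Put $j=\lfloor\log Y/\log\log Y\rfloor$, and let $\mathcal D$ be the set of divisors of $Q$ with exactly $j$ prime factors. For $n\in\mathcal D$ we have $\log n\log\log n\sim2\log^2Y$, so $w(n)\ge Y^4$. Therefore
\[\sum_{n\in\mathcal D}\frac{w(n)}n\ge Y^4\binom kj(2Y)^{-j}\ge Y^4(4j\log Y)^{-j}\ge Y^4(\log Y)^{-2j}\ge Y^2.\]
For each $n\in\mathcal D$, choose $w(n)$ classes modulo $n$ independently and uniformly at random. The expected number of uncovered residues modulo $Q$ is at most $Q\exp(-Y^2)<1$. So there is an admissible cover whose moduli divide $Q$. Since $m$ is coprime to $Q$, Lemma \ref{transfer} shows that $m$ is good.
\end{proof}

\begin{thebibliography}{BBMST}

\bibitem[BBMST]{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{On the Erd\H os covering problem: the density of the uncovered set}, Invent. Math. \textbf{228} (2022), 377--414.

\bibitem[B]{B} A. S. Bang, \emph{Taltheoretiske Unders\o gelser}, Tidsskrift for Mat. (5) \textbf{4} (1886), 70--80, 130--137.

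\bibitem[BLSTW]{BLSTW} J. Brillhart, D. H. Lehmer, J. L. Selfridge, B. Tuckerman and S. S. Wagstaff, Jr., \emph{Factorizations of $b^n\pm1$, $b=2,3,5,6,7,10,11,12$ up to High Powers}, 3rd ed., Contemp. Math. 22, Amer. Math. Soc., 2002.

\bibitem[C]{C} Y.-G. Chen, \emph{On integers of the forms $k^r-2^n$ and $k^r2^n+1$}, J. Number Theory \textbf{98} (2003), 310--319.

\bibitem[E]{E} P. Erd\H os, \emph{On integers of the form $2^k+p$ and some related problems}, Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem[FFK]{FFK} M. Filaseta, C. Finch and M. Kozek, \emph{On powers associated with Sierpi\'nski numbers, Riesel numbers and Polignac's conjecture}, J. Number Theory \textbf{128} (2008), 1916--1940.

\bibitem[FFKPY]{FFKPY} M. Filaseta, K. Ford, S. Konyagin, C. Pomerance and G. Yu, \emph{Sieving by large integers and covering systems of congruences}, J. Amer. Math. Soc. \textbf{20} (2007), 495--517.

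\bibitem[HR]{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem[H]{H} B. Hough, \emph{Solution of the minimum modulus problem for covering systems}, Ann. of Math. (2) \textbf{181} (2015), 361--382.

\bibitem[K]{K} W. Kang, \emph{Efficient covering systems of congruences and perfect powers Riesel numbers}, preliminary report, Amer. Math. Soc. meeting abstract 1107-11-148.

\bibitem[KL]{KL} V. Kova\v c and F. Luca, \emph{On the number of divisors of Mersenne numbers}, arXiv:2506.04883.

\bibitem[Si]{Si} W. Sierpi\'nski, \emph{Sur un probl\`eme concernant les nombres $k\cdot2^n+1$}, Elem. Math. \textbf{15} (1960), 73--74.

\bibitem[St]{St} C. L. Stewart, \emph{On divisors of Lucas and Lehmer numbers}, Acta Math. \textbf{211} (2013), 291--314.

\bibitem[WS]{WS} K.-J. Wu and Z.-W. Sun, \emph{Covers of the integers with odd moduli and their applications to the forms $x^m-2^n$ and $x^2-F_{3n}/2$}, Math. Comp. \textbf{78} (2009), 1853--1866; arXiv:math/0702382.

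\end{thebibliography}

\end{document}
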